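# Tracking drifting large-margin halfspaces at the minimax rate in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider binary classification from a stream of independent examples whose distribution moves by at most $\Delta$ in total variation at each step, and is at all times separated with margin $\gamma$ by some halfspace. The minimax error is of order $\sqrt\Delta/\gamma$, up to logarithmic factors, whereas the best known guarantee for a polynomial-time learner is $\tilde O(\sqrt\Delta\,\gamma^{-3/2})$ (Ma et al., 2026). We close this gap. We give a polynomial-time learner which attains error $\tilde O(\sqrt\Delta/\gamma)$ with high probability at any given time, without further distributional assumptions and without knowledge of $\Delta$ or $\gamma$. This follows from an oracle inequality which holds for every sequence of distributions. We also bound the average error over any time interval, and obtain excess error $\tilde O(\Delta^{1/3}\gamma^{-2/3})$ under random classification noise of known rate.

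## 1 Introduction

Most guarantees for classification assume that the training data and the test point share a distribution. When data are collected over time this is at best an approximation, since both the population and the rule which labels it may change. A classical model replaces the common distribution by a sequence in which consecutive terms differ by at most $\Delta$ in total variation (Bartlett, 1992; Helmbold and Long, 1994). The learner must then balance the variance of a short window of recent data against the bias of a long one.

The statistical side of this problem is well understood. If each distribution is labelled by a member of a class of VC dimension $d$, then the optimal error is of order $\sqrt{d\Delta}$ (Helmbold and Long, 1994; Barve and Long, 1997; Long, 1999). For halfspaces with margin $\gamma$ the corresponding rate is $\tilde\Theta(\sqrt\Delta/\gamma)$ (see Ma et al., 2026). Later work has considered weaker measures of drift (Mohri and Muñoz Medina, 2012) and data-driven windows (Hanneke et al., 2015; Mazzetto and Upfal, 2023; Reeve, 2024), often in the spirit of Lepski's method (Lepski and Spokoiny, 1997).

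The computational side is much less clear. A window of the optimal length contains examples which the current target misclassifies, and the optimal procedures minimise the number of disagreements over such a window. For halfspaces, agnostic learning of this kind is believed to be intractable (Daniely, 2016). Helmbold and Long (1994) gave an efficient alternative with error $\tilde O(d\sqrt\Delta)$, which becomes $\tilde O(\sqrt\Delta\,\gamma^{-2})$ under a margin condition. This left open whether polynomial-time learners can match the optimal rate. Following Crammer et al. (2010), Hanneke et al. (2015) showed that they can when the covariates are uniform on the sphere. Their analysis uses the fact that, under this distribution, similar classifiers have nearby weight vectors. In general the weight vector may jump at every step, which also makes path-length bounds from online learning (Herbster and Warmuth, 2001; Cavallanti et al., 2007) unsuitable.

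The closest work to ours is that of Ma et al. (2026), who assume only a margin. They obtain error $\tilde O(\sqrt\Delta\,\gamma^{-3/2})$ in polynomial time in the realisable case, and error $\eta+\tilde O(\Delta^{1/3}/\gamma)$ under Massart noise of rate $\eta$. They also give low-degree evidence that, with label noise, efficient learners cannot attain the statistical rate.

We shall show that in the realisable case there is no such gap. Specifically:

- We introduce a learner which boosts a *stopped* least-squares recursion, in which the score of a point is frozen when it first leaves $[-1/2,1/2]$ (Section 3). It uses $O(dt^2)$ operations at time $t$, and requires neither $\gamma$ nor $\Delta$.
- We prove a high-probability oracle inequality at each individual time (Theorem 1). It yields the rate $\tilde O(\sqrt\Delta/\gamma)$ (Corollary 1), which is optimal up to logarithmic factors among all learners (Proposition 1). Thus efficient tracking is possible for $\Delta$ up to $\gamma^2$, rather than $\gamma^3$, ignoring logarithms.
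- Under random classification noise of known rate, we improve the excess error from $\tilde O(\Delta^{1/3}/\gamma)$ to $\tilde O(\Delta^{1/3}\gamma^{-2/3})$ (Theorem 2).
- We bound the average error over any interval in terms of the cumulative drift and the hinge loss of the best time-varying halfspace, with no path-length term (Theorem 3).

Our classifiers are not themselves halfspaces, and we have not optimised the logarithmic factors. We do not treat Massart noise, nor the gap between $\sqrt{d\Delta}$ and $d\sqrt\Delta$ for halfspaces without a margin.

## 2 Statistical setting

Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$. We observe independent pairs $(X_t,Y_t)\sim P_t$, $t\in\mathbb N$, where $(P_t)$ is a fixed but unknown sequence of Borel distributions on $\mathbb B\times\{-1,1\}$. At time $t$ the learner has seen the first $t-1$ pairs and chooses a classifier $\varphi:\mathbb B\to\{-1,1\}$, whose error is
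$$\mathcal E_t(\varphi):=P_t\{(x,y):\varphi(x)\ne y\}.$$
The classical problem is given by the following two assumptions.

**Assumption 1 (Margin).** There exists $\gamma\in(0,1]$ such that for each $t$ there is a unit vector $w_t$ with $y\,w_t\cdot x\ge\gamma$ for $P_t$-almost every $(x,y)$.

**Assumption 2 (Bounded drift).** There exists $\Delta\in(0,1]$ such that $\mathrm{TV}(P_t,P_{t+1})\le\Delta$ for all $t$.

Our main bound needs neither assumption. It is stated in terms of the optimal hinge loss
$$\Lambda_s(\gamma):=\min_{\|a\|\le1/\gamma}\int(1-y\,a\cdot x)_+\,dP_s$$
and, for $1\le n<t$, the window quantities
$$\Lambda_{t,n}(\gamma):=\frac1n\sum_{s=t-n}^{t-1}\Lambda_s(\gamma),\qquad V_{t,n}:=\sum_{s=t-n}^{t-1}\mathrm{TV}(P_s,P_{s+1}).$$
The minimiser in $\Lambda_s(\gamma)$ may change arbitrarily with $s$. Assumption 1 gives $\Lambda_{t,n}(\gamma)=0$, and Assumption 2 gives $V_{t,n}\le n\Delta$.

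Finally, we fix some notation. Let $[n]:=\{1,\dots,n\}$, let $[x]_b$ be the projection of $x\in\mathbb R$ onto $[-b,b]$, and set $\mathrm{sign}(0):=1$ and $\lambda(t,\delta):=\log\{e\log(et)/\delta\}$. For a signed measure, $\|\cdot\|$ is the total mass of its absolute value. The letters $C,c$ denote positive universal constants which may change from line to line.

## 3 Methodology

Our learner has three layers:

1. a weak learner, which is correlated with the labels under any given weighting;
2. a boosting procedure, which turns a window of data into candidate classifiers;
3. a rule for choosing among the candidates from all windows.

### 3.1 Stopped least squares

The weak learner receives a Borel weight function $W:\mathbb B\times\{-1,1\}\to[0,1]$ and $T$ examples, which we relabel $(X_s,Y_s)_{s\in[T]}$. Let
$$L:=\log(eT),\qquad h:=c_0/L^5,$$
where $c_0\le1/25$ is a universal constant fixed in Section 8. Starting from $u_1:=0$, define
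$$A_s:=\{x\in\mathbb B:|u_r\cdot x|\le1/2\text{ for all }r\le s\},$$
$$\alpha_s(x,y):=W(x,y)\,\mathbf 1\{x\in A_s\}\,(y-u_s\cdot x),\qquad u_{s+1}:=u_s+h\,\alpha_s(X_s,Y_s)X_s. \tag{1}$$
Let $\tau(x)$ be the least $s\le T+1$ with $x\notin A_s$, and let $\tau(x):=T+1$ if there is none. The output is
$$f(x):=u_{\tau(x)}\cdot x.$$
Each step has length at most $3h/2$, so $|f|\le1$.

Recursion (1) is the rule of Widrow and Hoff (1960), restricted to the shrinking *active set* $A_s$. Setting aside points whose score has become large is familiar from boosting (Freund, 2001; Long and Servedio, 2005) and from noise-tolerant learning of halfspaces (Blum et al., 1998). Here its purpose is to limit the influence of outdated examples.

### 3.2 Boosting

Let $K\equiv K_T:=3200\lceil L^2\rceil$. A *run of scale $T$* uses $K$ consecutive blocks of $T$ examples, numbered $0,\dots,K-1$. We use the weights $w(s):=\min\{1,e^{-s}\}$ of MadaBoost (Domingo and Watanabe, 2000). Set $F_0:=0$. Given $F_j$, let $f_j$ be the output of the weak learner on block $j$ with weight $W_j(x,y):=w(yF_j(x))$, and put
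$$F_{j+1}:=[F_j+f_j/20]_L.$$
The *candidates* of the run are $\mathrm{sign}(F_j)$ for $K/2\le j<K$.

### 3.3 Choosing the window

Fix $t\ge2$ and $\delta\in(0,1)$, and let $\ell:=\lceil c_1\lambda(t,\delta)\rceil$ for a large universal constant $c_1\ge2$. We use the times $t-1,t-3,\dots$ for training and the times $t-2,t-4,\dots$ for validation.

For each $T\in\{1,2,4,\dots\}$ such that there are at least $\ell K_TT$ training examples, we divide the most recent $\ell K_TT$ of them into $\ell$ consecutive groups, and perform a run of scale $T$ on each. Let $\mathcal C$ consist of all the resulting candidates and the constant classifier $1$.

For $\varphi\in\mathcal C$, let $r(\varphi)$ be the largest $r$ such that $\varphi$ makes fewer than $\ell$ mistakes on the $r$ most recent validation examples. Our classifier $\hat\varphi_{t,\delta}$ is a maximiser of $r(\varphi)$. This is a hold-out version of the window rule of Hanneke et al. (2015, Section 4).

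Evaluating all of the functions $F_j$, over all runs, at one point costs $O(dt)$ arithmetic operations, counting an exponential as one operation. Hence $\hat\varphi_{t,\delta}$ is computed in $O(dt^2)$ operations.

## 4 Bounds on the error at a single time

**Theorem 1.** *For every sequence $(P_s)$, every $t\ge2$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\mathcal E_t(\hat\varphi_{t,\delta})\le C\min_{n\in[t-1]}\ \inf_{\gamma\in(0,1]}\left\{\Lambda_{t,n}(\gamma)+V_{t,n}+\frac{\lambda(t,\delta)\log^7(en)}{\gamma^2n}\right\}.$$

The bound does not depend on $d$, and the drift enters it with no factor of $1/\gamma$. Taking $n=n_*:=\lceil1/(\gamma\sqrt\Delta)\rceil$ gives the following corollary. (Its conclusion is trivial when $\Delta\ge\gamma^2$, and otherwise $n_*\le2/\Delta$.)

**Corollary 1.** *Suppose Assumptions 1 and 2 hold and $t>n_*$. With probability at least $1-\delta$,*
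$$\mathcal E_t(\hat\varphi_{t,\delta})\le C\lambda(t,\delta)\log^7(e/\Delta)\,\frac{\sqrt\Delta}{\gamma}.$$

If $n_*$ is known, we may apply the learner to the last $n_*$ observations only. This replaces $t$ by $n_*+1$ in both $\lambda(t,\delta)$ and the running time.

The rate cannot be improved beyond logarithmic factors. The next result is a version of the standard lower bound (Helmbold and Long, 1994; Barve and Long, 1997), which we include for completeness.

**Proposition 1.** *Let $\gamma\le1/2$, $\Delta\le\gamma^2$, $d\ge\gamma^{-2}$ and $t>n_*$. For any learner $\hat\varphi$ there is a sequence satisfying Assumptions 1 and 2 for which $\mathbb E\,\mathcal E_t(\hat\varphi)\ge\sqrt\Delta/(12\gamma)$.*

Our approach also accommodates label noise.

**Assumption 3 (Classification noise).** In place of $Y_s$ the learner observes $\tilde Y_s$, which equals $-Y_s$ with a known probability $\eta\in[0,1/2)$ and $Y_s$ otherwise. The flips are independent of each other and of the data. We write $\beta:=1-2\eta$.

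**Theorem 2.** *Suppose Assumption 3 holds. Given $n\in[t-1]$ and $\gamma\in(0,1]$, there is a randomised learner $\tilde\varphi$, using $O(dn^2)$ operations, such that*
$$\mathbb E\,\mathcal E_t(\tilde\varphi)\le C\left\{\Lambda_{t,n}(\gamma)+V_{t,n}+\frac{\log^{7/2}(en)}{\beta\gamma\sqrt n}\right\}.$$

To compare with Ma et al. (2026), suppose that Assumption 1 holds and that the laws of the *noisy* pairs drift by at most $\Delta$ per step. Then $V_{t,n}\le n\Delta/\beta$, and the error against the noisy label is $\eta+\beta\,\mathcal E_t(\tilde\varphi)$. With $n=\lceil(\gamma\Delta)^{-2/3}\rceil$, its expectation is at most $\eta+\tilde O(\Delta^{1/3}\gamma^{-2/3})$. Their Theorem 3.1 gives excess error $\tilde O(\Delta^{1/3}/\gamma)$, although it also permits an unknown and varying noise rate.

## 5 A bound on the average error

We return to noiseless observations. Given an interval $\mathbb T\subseteq\{2,3,\dots\}$ of $N$ times with largest element $t_*$, let
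$$V_{\mathbb T}:=\sum_{s:\ s,s+1\in\mathbb T}\mathrm{TV}(P_s,P_{s+1}),\qquad B_{\mathbb T}(\gamma):=\frac{\lambda(t_*,\delta/t_*^2)\log^8(eN)}{\gamma^2}.$$

**Theorem 3.** *With probability at least $1-\delta$, for all such intervals $\mathbb T$ and all $\gamma\in(0,1]$,*
$$\frac1N\sum_{t\in\mathbb T}\mathcal E_t(\hat\varphi_{t,\delta/t^2})\le C\left\{\frac{\log(eN)}{N}\sum_{t\in\mathbb T}\Lambda_t(\gamma)+\sqrt{\frac{B_{\mathbb T}(\gamma)V_{\mathbb T}}{N}}+\frac{B_{\mathbb T}(\gamma)}N\right\}.$$

In particular, under Assumption 1 the errors over $\mathbb T$ sum to $\tilde O(\sqrt{NV_{\mathbb T}}/\gamma+\gamma^{-2})$. This covers abrupt changes as well as gradual ones.

## 6 The proof structure

### 6.1 The weak learner

The main work lies in the following proposition. To cover Assumption 3 at the same time, we replace $\alpha_s(X_s,Y_s)$ in (1) by the conditionally unbiased estimate of Natarajan et al. (2013),
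$$\tilde\alpha_s:=\beta^{-1}\{(1-\eta)\,\alpha_s(X_s,\tilde Y_s)-\eta\,\alpha_s(X_s,-\tilde Y_s)\}.$$
When $\eta=0$ this changes nothing.

**Proposition 2.** *Let $f$ be the output of the weak learner on independent examples with laws $P_1,\dots,P_T$, and let $P_{T+1}$ be a further distribution. Suppose that either $\eta=0$ or $\|W\|_\infty^2\le\beta^2\inf W$. Fix $\gamma\in(0,1]$ and vectors $a_1,\dots,a_T$ of norm at most $1/\gamma$, and put*
$$V:=\sum_{s=1}^T\mathrm{TV}(P_s,P_{s+1}),\qquad\Lambda:=\frac1T\sum_{s=1}^T\int(1-y\,a_s\cdot x)_+\,dP_s.$$
*Then*
$$\mathbb E\int W(x,y)\,yf(x)\,dP_{T+1}\ge\frac1{10}\int W\,dP_{T+1}-C\left\{\|W\|_\infty(V+\Lambda)+\frac{L^5}{\gamma^2T}\right\}.$$

To see the idea, suppose that $\Lambda=0$ and that (1) used exact expectations. It would then be gradient descent on a squared loss. Stopping keeps this loss bounded, so the drift can add only $O(V)$ to it, and the squared gradients sum to $O(1/h)$. On the other hand, every active point has a residual of the correct sign, so the gradient has norm at least $\gamma/2$ times the active mass. After about $1/(h\gamma^2)$ steps most points have therefore been frozen. As the loss has barely increased, the frozen scores are correlated with the labels.

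The difficulty is that sampling noise can add far more to the loss at each step than the descent removes. We therefore subtract from $u_t$ a noise process $\xi_t$, in which the noise from step $s$ decays according to the curvature *at time $s$*. This makes $\xi_t$ a sum of martingale differences, although the active set depends on the data. The price is an extra term in the descent inequality. Section 7 gives the concentration bounds needed for this term, and Section 8 shows that it can be absorbed.

### 6.2 Boosting and selection

The other two layers are handled by the following lemmas, which are proved in Section 9.

**Lemma 1.** *Let $P$ be a distribution. Let $F_{j+1}=[F_j+f_j/20]_L$ and $W_j$ be as in Section 3.2, where the $f_j$ are any random functions with $|f_j|\le1$. Suppose there are constants $E_j\ge0$ such that*
$$\mathbb E\int W_j\,yf_j\,dP\ge\frac1{10}\,\mathbb E\int W_j\,dP-E_j\qquad(0\le j<K).$$
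*Then*
$$\frac2K\sum_{j=K/2}^{K-1}\mathbb E\,P\{\mathrm{sign}F_j(x)\ne y\}\le C\left\{\frac1T+\frac1K\sum_{j=0}^{K-1}E_j\right\}.$$

**Lemma 2.** *Fix $n\in[t-1]$. Conditionally on the training examples, with probability at least $1-|\mathcal C|e^{-\ell/6}$,*
$$\mathcal E_t(\hat\varphi_{t,\delta})\le9\Big\{\min_{\varphi\in\mathcal C}\mathcal E_t(\varphi)+V_{t,n}+\ell/n\Big\}.$$

## 7 Controlling the sampling noise

In Sections 7 and 8 we work in the setting of Proposition 2, and the constants $C$ do not depend on $c_0$ until it is fixed. We may assume $T\ge2$, since otherwise the claim follows from $|f|\le1$. By Lemma 9 we may also assume that $P_1,\dots,P_{T+1}$ are supported on a common set of at most $(T+1)^4$ points. Let $\mathcal Z$ be the image of this set under $(x,y)\mapsto yx$, so that $|\mathcal Z|\le e^{4L}$.

Define measures on $\mathcal Z$ by
$$M_s(\{z\}):=\int W(x,y)\mathbf 1\{yx=z\}\,dP_s,\qquad Q_s:=\mathbf 1_{A_s}M_s,\qquad\bar M:=\max_{s\le T+1}M_s,$$
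where the maximum is pointwise. Put
$$m:=M_{T+1}(\mathcal Z),\qquad U:=\sum_{s=1}^T\|M_{s+1}-M_s\|\le2\|W\|_\infty V,$$
and $b_r:=\bar M(A_r\setminus A_{r+1})+\|M_{r+1}-M_r\|$. The sets $A_r$ decrease and $\bar M(\mathcal Z)\le m+U$, so
$$\|Q_{r+1}-Q_r\|\le b_r,\qquad\sum_{r=1}^Tb_r\le m+2U. \tag{2}$$

Let $\mathcal F_s$ be generated by the first $s$ examples and label flips, and write $\mathbb E_s$ for the expectation given $\mathcal F_s$. Define
$$H_s:=\int zz^\top dQ_s,\qquad G_s:=\int(1-u_s\cdot z)\,z\,dQ_s,\qquad\varepsilon_s:=\tilde\alpha_sX_s-G_s.$$
Then $u_s,A_s,Q_s,H_s,G_s$ are $\mathcal F_{s-1}$-measurable, $0\preceq H_s\preceq\mathrm{Id}$, and $u_{s+1}=u_s+h(G_s+\varepsilon_s)$. Either hypothesis on $W$ gives $\tilde\alpha_s^2\le\frac94W(X_s,Y_s)\mathbf 1\{X_s\in A_s\}$. Since $A_s$ is symmetric about the origin, we obtain
$$\mathbb E_{s-1}\varepsilon_s=0,\qquad\|\varepsilon_s\|\le3,\qquad\mathbb E_{s-1}\varepsilon_s\varepsilon_s^\top\preceq3H_s. \tag{3}$$

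For $s<t$ let
$$\xi_{t,s}:=h(\mathrm{Id}-hH_s)^{t-1-s}\varepsilon_s,\qquad\xi_t:=\sum_{s<t}\xi_{t,s},\qquad\rho_t:=\sum_{s<t}H_s\xi_{t,s}.$$
For fixed $t$, both sums have martingale difference terms, and in particular $\mathbb E\rho_t=0$. Moreover $\xi_{t+1}-\xi_t=h\varepsilon_t-h\rho_t$. Hence $\bar u_t:=u_t-\xi_t$ satisfies $\bar u_1=0$ and
$$\bar u_{t+1}-\bar u_t=hv_t,\qquad v_t:=G_t+\rho_t.$$
Since $x(1-x)^j\le1/(j+1)$ on $[0,1]$, we have $\|\rho_t\|\le3L$ and $\|v_t\|\le5L$ for $t\le T$. Consequently,
$$\|hv_t\|\le1,\qquad\mathcal D:=\sum_{t=1}^Th\|v_t\|^2\le T. \tag{4}$$

**Lemma 3.** *With probability at least $1-T^{-2}/2$, we have $|\xi_t\cdot z|\le C\sqrt h\,L$ for all $t\le T+1$ and $z\in\mathcal Z$.*

*Proof.* Fix $t$ and $z$. The terms $\xi_{t,s}\cdot z$ are bounded by $3h$. By (3), their conditional variances sum to at most $\sum_{j=0}^{T-1}3h/(2j+1)\le3hL$. Apply Lemma 6 and a union bound. ∎

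The next lemma concerns noise which has been decaying for at least $k$ steps. Let $\psi_\theta(x):=x-[x]_\theta$ denote soft thresholding, and let $\psi:=\psi_2$.

**Lemma 4.** *Let $k\in[T]$, and let $I\subseteq[T]$ be an interval of at most $k$ times with least element $s_0$. For $s\in I$ let $\zeta_s:=p_s(H_s)\varepsilon_s$, where the $p_s$ are deterministic polynomials with*
$$|p_s(x)|\le h,\qquad|xp_s(x)|\le1/k\qquad(0\le x\le1). \tag{5}$$
*With probability at least $1-e^{-10L}$, both of the following hold.*

*(i) For all $r$ and all $z\in\mathcal Z$, we have $\big|\sum_{s\in I,\,s\le r}\zeta_s\cdot z\big|\le C\sqrt{hL}$.*

*(ii) For all $D\in\mathbb R^d$ with $\|D\|\le T$,*
$$\Big|\sum_{s\in I}\int\psi(D\cdot z)(\zeta_s\cdot z)\,dQ_s\Big|\le CL^{3/2}\|D\|\sqrt{\frac{\bar M\big(A_{s_0}\cap\{z:|D\cdot z|>2\}\big)}k}.$$

*Proof.* Write $\Gamma_s:=p_s(H_s)$. By (5), in operator norm,
$$\|\Gamma_s\|\le h,\qquad\|\Gamma_sH_s\|\le1/k,\qquad\|\Gamma_sH_s\Gamma_s\|\le h/k.$$
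The terms in (i) are therefore bounded by $3h$, and their conditional variances sum to at most $3h$. So (i) follows from Lemma 6 and a union bound over $z$.

For (ii), condition on $\mathcal F_{s_0-1}$ and let $\nu:=\mathbf 1_{A_{s_0}}\bar M$, so that $Q_s\le\nu$ for $s\in I$. We work in $L^2(\nu)$, which has dimension at most $|\mathcal Z|$. Define $e_s\in L^2(\nu)$ by
$$\langle\phi,e_s\rangle=\int\phi(z)(\zeta_s\cdot z)\,dQ_s,$$
and let $e_I:=\sum_{s\in I}e_s$. The $e_s$ are martingale differences.

*Step 1: a fixed function.* We have $\langle\phi,e_s\rangle=g\cdot\Gamma_s\varepsilon_s$, where $g:=\int\phi(z)z\,dQ_s$. The Cauchy–Schwarz inequality gives $gg^\top\preceq\|\phi\|_\nu^2H_s$. Hence, by (3),
$$\langle\phi,e_s\rangle^2\le\frac{9h}k\|\phi\|_\nu^2,\qquad\mathbb E_{s-1}\langle\phi,e_s\rangle^2\le3\,\|H_s^{1/2}\Gamma_sg\|^2\le\frac3{k^2}\|\phi\|_\nu^2. \tag{6}$$
The operators $e_s\otimes e_s-\mathbb E_{s-1}(e_s\otimes e_s)$ thus have largest eigenvalue at most $9h/k$, and predictable quadratic variation of norm at most $27h/k^2$. Since $hL\le1$, Lemma 6 shows that, outside an event of probability $e^{-10L}/3$,
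$$\sum_{s\in I}\big\{\langle\phi,e_s\rangle^2+\mathbb E_{s-1}\langle\phi,e_s\rangle^2\big\}\le\frac Ck\|\phi\|_\nu^2\qquad\text{for all }\phi. \tag{7}$$
By Lemma 7, for each fixed $\phi$ and $x>0$, the probability that (7) holds and
$$|\langle\phi,e_I\rangle|\le C\|\phi\|_\nu\sqrt{x/k} \tag{8}$$
fails is at most $2e^{-x}$.

*Step 2: chaining.* Let $j_*:=\lceil\log_2k\rceil$. Consider radii $R\in\{2,4,8,\dots\}$ with $R\le2T$, and levels $0\le j\le j_*$, and put $\pi_j:=2^{-j}R$. By Lemma 8 there is a deterministic set $\mathcal N_{R,j}$ of at most $\exp(C4^jL)$ vectors such that every $D$ with $\|D\|\le R$ has an approximant $D^{(j)}\in\mathcal N_{R,j}$ with
$$\max_{z\in\mathcal Z}|(D-D^{(j)})\cdot z|\le\pi_j.$$
We take $\mathcal N_{R,0}=\{0\}$. Define $\phi_j(z):=\psi_{2+\pi_j}(D^{(j)}\cdot z)$, so that $\phi_0=0$.

For given $R$ and $j\ge1$, there are at most $\exp(C4^jL)$ possible functions $\phi_j-\phi_{j-1}$. Also, there are at most $CL^2$ pairs $(R,j)$. Outside a further event of probability $e^{-10L}/3$, the bound (8) therefore holds for all these functions, with $x$ a sufficiently large multiple of $4^jL$.

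Now fix $D$. If $\|D\|\le2$ then (ii) is trivial. Otherwise choose $R$ with $\|D\|\le R\le2\|D\|$, and let $\mu:=\nu\{z:|D\cdot z|>2\}$. Each $\phi_j$ vanishes where $|D\cdot z|\le2$, and $|\phi_j(z)-\psi(D\cdot z)|\le2\pi_j$ on $\mathcal Z$. Hence $\|\phi_j-\phi_{j-1}\|_\nu\le6\pi_j\sqrt\mu$, and (8) gives
$$|\langle\phi_j-\phi_{j-1},e_I\rangle|\le CR\sqrt{\mu L/k}.$$
By (6) we have $\|e_I\|_\nu\le3\sqrt k$. Replacing $\psi(D\cdot z)$ by $\phi_{j_*}$ thus costs at most $2\pi_{j_*}\sqrt\mu\cdot3\sqrt k\le6R\sqrt{\mu/k}$. Summing over the $j_*\le2L$ levels proves (ii). ∎

## 8 The weak learning guarantee

The extra term mentioned in Section 6.1 is
$$\Theta:=\sum_{t=1}^Thv_t\cdot(\rho_t-H_t\xi_t)=\sum_{1\le s<t\le T}(\bar u_{t+1}-\bar u_t)^\top(H_s-H_t)\,\xi_{t,s}.$$

**Lemma 5.** *If $c_0$ is sufficiently small, there is an event $\Omega$ of probability at least $1-T^{-2}$ on which*
$$|\xi_t\cdot z|\le C\sqrt{c_0}\quad(t\le T+1),\qquad|\bar u_t\cdot z|\le1\quad(t\le\tau(z)) \tag{9}$$
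*for all $z\in\mathcal Z$, and*
$$|\Theta|\le C\sqrt{c_0}\,(m+U+\mathcal D). \tag{10}$$

*Proof.* We have $|u_t\cdot z|\le1/2+3h/2$ for $t\le\tau(z)$. Hence (9) holds on the event of Lemma 3.

*Step 1: a decomposition into blocks.* By (2) and (4), the pairs with $t=s+1$ contribute at most $3h\sum_rb_r$ to $|\Theta|$.

For $j\ge0$ let $i_j(s):=\lfloor(s-1)/2^j\rfloor$. If $t-s\ge2$, there is a unique $j$ with $i_j(t)-i_j(s)\ge2$ and $i_{j+1}(t)-i_{j+1}(s)\le1$. This condition depends only on $(i_j(s),i_j(t))$, and it implies $i_j(t)-i_j(s)\le3$.

The remaining pairs are therefore partitioned into blocks $I\times J$. In each block, $I$ and $J$ are dyadic intervals of a common length $k$, intersected with $[T]$, and $t-1-s\ge k$ for all $(s,t)\in I\times J$. There are at most $2L$ values of $k$. For each value, a given time lies in $J$ for at most two blocks, and in the convex hull of $I\cup J$ for at most eight.

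For a block and $t\in J$, consider the families
$$(\xi_{t,s})_{s\in I}\qquad\text{and, if }t-1\in J,\qquad\big(k(\xi_{t-1,s}-\xi_{t,s})\big)_{s\in I}.$$
They correspond to polynomials $h(1-hx)^i$ and $kh^2x(1-hx)^i$ with $i\ge k$. With $y:=hkx$, these are bounded by $he^{-y}$ and $hye^{-y}$, so both satisfy (5). There are at most $8TL$ such families. Let $\Omega$ be the event that Lemma 3 holds and that Lemma 4 holds for every family. Then $\mathbb P(\Omega)\ge1-T^{-2}$, and from now on we work on $\Omega$.

*Step 2: a single block.* Fix a block with $s_0:=\min I$ and $J=\{t_0,\dots,t_1\}$. Put
$$\mu:=\sum_{r=s_0}^{t_1-1}b_r,\qquad\mathcal D_J:=\sum_{t\in J}h\|v_t\|^2,\qquad D_t:=\bar u_t-\bar u_{t_0}\quad(t_0\le t\le t_1+1).$$
By (4) and the Cauchy–Schwarz inequality, $\|D_t\|\le\min\{T,\sqrt{hk\mathcal D_J}\}$. Write $D_t\cdot z=\kappa_t(z)+\phi_t(z)$, where $\kappa_t(z):=[D_t\cdot z]_2$ and $\phi_t(z):=\psi(D_t\cdot z)$.

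If $t\in J$ and $z\in A_t$, then $\tau(z)\ge t+1$. By (9), $|D_{t'}\cdot z|\le2$ for $t_0\le t'\le t+1$. This has two consequences. First, $\phi_t$ and $\phi_{t+1}$ vanish on the support of $Q_t$. Second,
$$\bar M\big(A_{s_0}\cap\{z:|D_t\cdot z|>2\}\big)\le\bar M(A_{s_0}\setminus A_{t_1})\le\mu\qquad(t_0\le t\le t_1+1). \tag{11}$$
By the first consequence, the contribution of the block to $\Theta$ is $\Theta_1+\Theta_2$, where
$$\Theta_1:=\sum_{s\in I}\sum_{t\in J}\int(\kappa_{t+1}-\kappa_t)(z)\,(\xi_{t,s}\cdot z)\,d(Q_s-Q_t),$$
$$\Theta_2:=\sum_{s\in I}\sum_{t\in J}\int(\phi_{t+1}-\phi_t)(z)\,(\xi_{t,s}\cdot z)\,dQ_s.$$

We bound both terms using summation by parts. For linear maps $B_t$ and $t'\in J$,
$$\sum_{t=t'}^{t_1}B_t(x_{t+1}-x_t)=B_{t_1}(x_{t_1+1})-B_{t'}(x_{t'})+\sum_{t=t'+1}^{t_1}(B_{t-1}-B_t)(x_t). \tag{12}$$
If the two boundary terms are at most $b$ in absolute value, and each term of the last sum is at most $b/k$, then (12) is at most $3b$ in absolute value.

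For $\Theta_1$, writing $Q_s-Q_t=\sum_{r=s}^{t-1}(Q_r-Q_{r+1})$ gives
$$\Theta_1=\sum_{r=s_0}^{t_1-1}\int\Big\{\sum_{t\in J,\,t>r}(\kappa_{t+1}-\kappa_t)(z)\sum_{s\in I,\,s\le r}\xi_{t,s}\cdot z\Big\}\,d(Q_r-Q_{r+1}).$$
We have $|\kappa_t|\le2$. By (12) and Lemma 4(i), applied to both kinds of family, the term in braces is at most $C\sqrt{hL}$ in absolute value. Thus $|\Theta_1|\le C\sqrt{hL}\,\mu$ by (2).

For $\Theta_2$, apply (12) with $x_t=\phi_t$ and $B_t(\phi)=\sum_{s\in I}\int\phi(z)(\xi_{t,s}\cdot z)\,dQ_s$. Lemma 4(ii) and (11) give
$$|\Theta_2|\le CL^{3/2}\sqrt{hk\mathcal D_J}\,\sqrt{\mu/k}\le C\sqrt h\,L^{3/2}(\mu+\mathcal D_J).$$

*Step 3: summation.* Summing over the blocks, with the overlap bounds of Step 1, yields
$$|\Theta|\le C\sqrt h\,L^{5/2}\Big(\sum_rb_r+\mathcal D\Big).$$
This gives (10), by (2) and the choice $h=c_0/L^5$. ∎

*Proof of Proposition 2.* Let $q(x):=x^2/2-x$, and define the stopped loss
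$$\mathcal U_t:=\int q(\bar u_{t\wedge\tau(z)}\cdot z)\,dM_t,\qquad\mathcal U_1=0.$$
We first work on $\Omega$. By (9) the integrand is at most $3/2$ in absolute value. Between times $t$ and $t+1$ it changes only on $A_t$. Also,
$$\int(1-\bar u_t\cdot z)\,z\,dQ_t=G_t+H_t\xi_t=v_t-(\rho_t-H_t\xi_t).$$
Expanding the quadratic, we obtain
$$\mathcal U_{t+1}-\mathcal U_t\le\tfrac32\|M_{t+1}-M_t\|-h\|v_t\|^2+hv_t\cdot(\rho_t-H_t\xi_t)+\tfrac{h^2}2v_t^\top H_tv_t.$$
Hence $\mathcal U_{T+1}\le\frac32U-\frac34\mathcal D+\Theta$.

Let $\sigma(z):=u_{\tau(z)}\cdot z$, so that $\sigma(yx)=yf(x)$. By (9), $|q(\sigma(z))-q(\bar u_{\tau(z)}\cdot z)|\le C\sqrt{c_0}$. In view of (10), we may now fix $c_0$ so small that, on $\Omega$,
$$\int q(\sigma)\,dM_{T+1}\le\frac m{40}+2U-\frac{\mathcal D}2.$$
Outside $A_{T+1}$ we have $\sigma^2/2\ge1/8$. Moreover $M_{T+1}(A_{T+1})\le Q_t(\mathcal Z)+U$ for every $t\le T$. Writing $\bar Q:=T^{-1}\sum_{t\le T}Q_t(\mathcal Z)$, we deduce that, on $\Omega$,
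$$\int\sigma\,dM_{T+1}\ge\frac m{10}-\frac{\bar Q}8-3U+\frac{\mathcal D}2. \tag{13}$$
Off $\Omega$, inequality (13) fails by at most $2+T/2$, by (4). It therefore holds in expectation up to an additive term $C/T$.

It remains to bound $\mathbb E\bar Q$. On $A_t$ we have $1/2\le1-u_t\cdot z\le3/2$, and always $a_t\cdot z\ge1-(1-a_t\cdot z)_+$. Hence
$$a_t\cdot G_t\ge\tfrac12Q_t(\mathcal Z)-\tfrac32\int(1-a_t\cdot z)_+\,dM_t.$$
Since $a_t$ is deterministic and $\mathbb E\rho_t=0$,
$$\mathbb E\,a_t\cdot G_t=\mathbb E\,a_t\cdot v_t\le\frac{hT}2\,\mathbb E\|v_t\|^2+\frac1{2h\gamma^2T}.$$
Averaging over $t$ gives
$$\mathbb E\bar Q\le3\|W\|_\infty\Lambda+\mathbb E\mathcal D+\frac1{h\gamma^2T}.$$
Substitute this into the expectation of (13). The coefficient of $\mathbb E\mathcal D$ is then $1/2-1/8>0$, so that term may be dropped. As $U\le2\|W\|_\infty V$ and $h=c_0/L^5$, the proposition follows. ∎

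## 9 Proof of Theorem 1

We begin with the two lemmas of Section 6.2.

*Proof of Lemma 1.* Let $\chi(s):=e^{-s}$ for $s\ge0$ and $\chi(s):=1-s$ for $s<0$, so that $\chi'=-w$. We use three elementary facts:

- $\chi(s+a)\le\chi(s)-aw(s)+a^2w(s)$ for $|a|\le1/20$;
- $\chi([s]_L)\le\chi(s)+e^{-L}$ for all $s$;
- $\chi(s)\le2Lw(s)$ for $|s|\le L$.

Put $\Phi_j:=\mathbb E\int\chi(yF_j)\,dP$ and $m_j:=\mathbb E\int W_j\,dP$. With $\kappa:=1/(1600L)$, these facts and the hypothesis give
$$\Phi_{j+1}\le\Phi_j-\frac{m_j}{400}+E_j+\frac1T\le(1-\kappa)\Phi_j-\frac{m_j}{800}+E_j+\frac1T.$$
Let $\omega_j:=\min\{1,e^{\kappa j-L}\}$. Then $\omega_{j+1}(1-\kappa)\le\omega_j$, $\omega_0\Phi_0\le1/T$, and $\omega_{j+1}=1$ for $j\ge K/2$. Multiplying by $\omega_{j+1}$ and summing yields
$$\frac1{800}\sum_{j=K/2}^{K-1}m_j\le\frac{K+1}T+\sum_{j=0}^{K-1}E_j.$$
The lemma follows, because $W_j=1$ wherever $\mathrm{sign}F_j(x)\ne y$. ∎

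*Proof of Lemma 2.* Let $p$ be the quantity in braces. We may assume $p<1$. Let $r:=\lfloor\ell/(2p)\rfloor$, so that $\ell/(4p)\le r\le n/2$. The $r$ most recent validation times $s$ exist and satisfy $s\ge t-n$. At these times $|\mathcal E_s(\varphi)-\mathcal E_t(\varphi)|\le V_{t,n}$ for every $\varphi$.

A minimiser of $\mathcal E_t$ over $\mathcal C$ makes at most $rp\le\ell/2$ mistakes in expectation on these $r$ examples. By Chernoff's bound, it makes $\ell$ or more with probability at most $e^{-\ell/6}$. Any $\varphi$ with $\mathcal E_t(\varphi)>9p$ makes at least $8pr\ge2\ell$ mistakes in expectation, and so makes fewer than $\ell$ with probability at most $e^{-\ell/4}$.

Outside the union of these events, the minimiser has $r(\varphi)\ge r$, whereas every $\varphi\in\mathcal C$ with $\mathcal E_t(\varphi)>9p$ has $r(\varphi)<r$. ∎

*Proof of Theorem 1.* Fix a deterministic pair $(n,\gamma)$ for which the quantity in braces, say $\epsilon$, is at most twice its infimum. If $n<2\ell K_1$ then $\epsilon\ge c$ and there is nothing to prove. Otherwise, let $T$ be the largest power of two with $2\ell K_TT\le n$. Since $K_{2T}\le3K_T$, we have $\ell K_TT\ge n/12$. Hence
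$$\frac{L^5}{\gamma^2T}\le\frac{C\ell\log^7(en)}{\gamma^2n}\le C\epsilon.$$

The $\ell$ runs of scale $T$ use only times in $\{t-n,\dots,t-1\}$, and the average of $\Lambda_s(\gamma)$ over the times they use is at most $12\Lambda_{t,n}(\gamma)$. For at least half of these runs, the average over the run's own times is therefore at most $24\Lambda_{t,n}(\gamma)$.

Consider such a run. We apply Proposition 2 to block $j$, conditionally on the earlier blocks. We take $P_t$ as the further distribution, and the minimisers in $\Lambda_s(\gamma)$ as the vectors $a_s$. The triangle inequality gives $V\le V_{t,n}$. Thus the hypothesis of Lemma 1 holds with $P=P_t$ and
$$E_j=C\big\{V_{t,n}+\Lambda^{(j)}+L^5/(\gamma^2T)\big\},$$
where $\Lambda^{(j)}$ is the average of $\Lambda_s(\gamma)$ over block $j$. By Lemma 1 and Markov's inequality, with probability at least $1/2$ the run has a candidate with error at most $C\epsilon$.

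The runs are independent, so $\min_{\mathcal C}\mathcal E_t\le C\epsilon$ with probability at least $1-2^{-\ell/2}$. By Lemma 2, $\mathcal E_t(\hat\varphi_{t,\delta})\le C\epsilon$ with probability at least $1-2^{-\ell/2}-|\mathcal C|e^{-\ell/6}$. Since $|\mathcal C|\le C\ell\log^3(et)$, this is at least $1-\delta$ when $c_1$ is large enough. ∎

## 10 Proofs of Theorems 2 and 3 and Proposition 1

*Proof of Theorem 2.* If $n<K_1$ the bound is trivial. Otherwise let $T$ be the largest power of two with $K_TT\le n$, so that $K_TT\ge n/6$. Put
$$\theta:=\frac{L^{5/2}}{\beta\gamma\sqrt T}\le\frac{C\log^{7/2}(en)}{\beta\gamma\sqrt n}.$$
We may assume $\theta\le1$. Perform one run of scale $T$ on the last $K_TT$ examples, using the updates $\tilde\alpha_s$, and giving the weak learner the weight
$$\bar W_j:=\tfrac14\theta\beta^2(\theta+W_j)$$
in place of $W_j$. Let $\tilde\varphi$ be a uniformly random candidate of this run.

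We have $\|\bar W_j\|_\infty\le\theta\beta^2/2$ and $\inf\bar W_j\ge\theta^2\beta^2/4$, so Proposition 2 applies as in the previous proof. Divide its conclusion by $\theta\beta^2/4$, and use $|f_j|\le1$ and $L^5/(\theta\beta^2\gamma^2T)=\theta$. This gives the hypothesis of Lemma 1 with $P=P_t$ and $E_j=C\{V_{t,n}+\Lambda^{(j)}+\theta\}$. Since $1/T\le\theta$, and the $\Lambda^{(j)}$ average to at most $6\Lambda_{t,n}(\gamma)$, Lemma 1 completes the proof. ∎

*Proof of Theorem 3.* We pass from single times to averages by a greedy partition of the interval, as in Reeve (2024). With probability at least $1-\delta$, Theorem 1 holds for every $t\ge2$ with $\delta/t^2$ in place of $\delta$. On this event fix $\mathbb T$ and $\gamma$, and write $B:=B_{\mathbb T}(\gamma)$ and $\theta:=\sqrt{BV_{\mathbb T}/N}$.

Moving from left to right, divide $\mathbb T$ into maximal intervals whose internal variation is at most $\theta$. Each interval but the last has variation greater than $\theta$ once the step to its successor is included. So there are at most $1+V_{\mathbb T}/\theta$ intervals, with $0/0:=0$.

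Let $\mathbb S$ be one of them, with least element $t_0$. Bound the error at time $t_0$ by $1$, and take $n=t-t_0$ at every other time $t\in\mathbb S$. As $\sum_{n\le N}1/n\le\log(eN)$, the errors over $\mathbb S$ sum to at most
$$C\Big\{\log(eN)\sum_{s\in\mathbb S}\Lambda_s(\gamma)+|\mathbb S|\,\theta+B\Big\}.$$
Sum over $\mathbb S$, and note that $N\theta=BV_{\mathbb T}/\theta=\sqrt{BNV_{\mathbb T}}$. ∎

*Proof of Proposition 1.* Let $N:=\lfloor\gamma^{-2}\rfloor-1\ge\gamma^{-2}/2$ and $k:=\lfloor\sqrt{N/\Delta}\rfloor$, so that $1\le k<t$ and $k\Delta\le1$. Take orthonormal vectors $x_0,\dots,x_N$ and independent uniform signs $\sigma_1,\dots,\sigma_N$.

For $0\le r\le k$, let $P_{t-k+r}$ give mass $r\Delta/N$ to each $(x_i,\sigma_i)$, $i\in[N]$, and the remaining mass to $(x_0,1)$. Keep the sequence constant before time $t-k$ and after time $t$. Assumption 2 holds, and so does Assumption 1, with the unit vector $(x_0+\sum_i\sigma_ix_i)/\sqrt{N+1}$.

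For $i\in[N]$, the point $x_i$ is observed before time $t$ with probability at most $k^2\Delta/(2N)\le1/2$. If it is not observed, it is misclassified with probability $1/2$. Averaged over the signs, the expected error is therefore at least $k\Delta/4\ge\sqrt{N\Delta}/8\ge\sqrt\Delta/(12\gamma)$. ∎

## A Technical results

We use the following form of the matrix Freedman inequality. The case $N=1$ is the scalar inequality.

**Lemma 6** (Tropp, 2011, Theorem 1.2). *Let $(S_i)$ be a finite martingale difference sequence of symmetric $N\times N$ matrices. Suppose that $\lambda_{\max}(S_i)\le R$ and $\|\sum_i\mathbb E_{i-1}S_i^2\|\le\sigma^2$ almost surely. For $x>0$, with probability at least $1-Ne^{-x}$,*
$$\max_r\lambda_{\max}\Big(\sum_{i\le r}S_i\Big)\le\sigma\sqrt{2x}+\frac{2Rx}3.$$

The next bound is a standard self-normalised inequality (see Delyon, 2009).

**Lemma 7.** *Let $(d_i)$ be a finite sequence of bounded real martingale differences. For $v,x>0$,*
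$$\mathbb P\Big\{\Big|\sum_id_i\Big|>\sqrt{2vx},\ \ \sum_i\big(d_i^2+\mathbb E_{i-1}d_i^2\big)\le v\Big\}\le2e^{-x}.$$

*Proof.* For all real $y$ we have $e^{y-y^2/2}\le1+y+y^2/2$. Hence $\exp\{\theta\sum_id_i-\frac{\theta^2}2\sum_i(d_i^2+\mathbb E_{i-1}d_i^2)\}$ has expectation at most one for every $\theta\in\mathbb R$. Apply Markov's inequality with $\theta=\pm\sqrt{2x/v}$. ∎

The following covering argument is due to Zhang (2002).

**Lemma 8.** *Let $\mathcal Z\subseteq\mathbb B$ be finite, and let $R\ge\pi_0>0$. There is a set of at most $(2|\mathcal Z|+1)^{(R/\pi_0)^2}$ vectors which contains, for each $D$ with $\|D\|\le R$, some $D'$ with $\max_{z\in\mathcal Z}|(D-D')\cdot z|\le\pi_0$.*

*Proof.* Start from $D'=0$. While some $z\in\mathcal Z\cup(-\mathcal Z)$ has $(D-D')\cdot z>\pi_0$, add $\pi_0z$ to $D'$. Each step reduces $\|D-D'\|^2$ by more than $\pi_0^2$. The final $D'$ is therefore a sum of at most $(R/\pi_0)^2$ vectors of the form $\pm\pi_0z$. ∎

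Finally, we justify the reduction to finite supports.

**Lemma 9.** *It suffices to prove Proposition 2 when $P_1,\dots,P_{T+1}$ are supported on a common set of at most $(T+1)^4$ points.*

*Proof.* By gluing maximal couplings, we obtain a random vector $(\omega_1,\dots,\omega_{T+1})$ with $\omega_s\sim P_s$ and $\mathbb P(\omega_s\ne\omega_{s+1})=\mathrm{TV}(P_s,P_{s+1})$. Draw $(T+1)^3$ independent copies of this vector, and let $\hat P_s$ be the empirical law of their $s$-th coordinates. Then
$$\mathbb E\hat P_s=P_s,\qquad\mathbb E\,\mathrm{TV}(\hat P_s,\hat P_{s+1})\le\mathrm{TV}(P_s,P_{s+1}).$$
Independently for each $s\le T+1$, choose a copy uniformly at random and let $(X_s,Y_s)$ be its $s$-th coordinate. Train on the first $T$ pairs, and let $S:=W(X_{T+1},Y_{T+1})\,Y_{T+1}f(X_{T+1})\in[-1,1]$.

Given the copies, the pairs are independent with laws $\hat P_s$, so the finite case bounds the conditional mean of $S$ from below. Taking expectations and using the display, $\mathbb ES$ is at least the right-hand side of Proposition 2 for the original laws.

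With probability at least $1-1/T$ the chosen copies are distinct. Given this event, the pairs are independent with laws $P_s$. Hence $\mathbb ES$ differs from the left-hand side of Proposition 2 by at most $2/T$, which is absorbed into the constant. ∎
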